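\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Ker{\mathrm{Ker}\,}
\def\ve{\varepsilon}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\wto{\rightharpoonup}

\title[Standing waves in spectral gaps]{Standing waves for Schr\"odinger equations in gaps of the essential spectrum: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of standing waves, and of connecting orbits of the associated parabolic equation, for asymptotically linear Schr\"odinger equations with form-bounded potentials. The frequency may lie in any gap of the essential spectrum. The nonlinearity need not be Lipschitz and, at resonance, need not be bounded. For Kato--Rellich potentials the non-resonant criterion is optimal: all nonlinearities in an open sector with prescribed linearizations at zero and infinity admit a nonzero solution if and only if the sector avoids the essential spectrum and the relative index of the linearizations is nonzero. The results extend those of \'Cwiszewski and Kokocki \cite{CK1,CK2}, which concern frequencies below the essential spectrum.
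\end{abstract}

\maketitle

\section{Introduction}

Standing waves $\psi(x,t)=e^{-i\lambda t}u(x)$ of a nonlinear Schr\"odinger equation with potential $V$ are described by real solutions $u\in H^1(\R^N)$ of
$$
-\Delta u+V(x)u-\lambda u=f(x,u),\quad x\in\R^N. \leqno{(E)_\lambda}
$$
These are also the equilibria of
$$
u_t=\Delta u-V(x)u+\lambda u+f(x,u),\quad x\in\R^N. \leqno{(P)_\lambda}
$$

On a bounded domain, the principle of Amann and Zehnder \cite{AZ} gives a nonzero solution when the linearizations at zero and at infinity are invertible and have different Morse indices. Prizzi \cite{Pr} carried it over to $\R^N$ by means of the Conley index. \'Cwiszewski and Kokocki \cite{CK1} admitted Kato--Rellich potentials and resonance at infinity, with $f$ dominated by an $L^2$ function in the resonant case. Their recent paper \cite{CK2} covers Kato class potentials and $L^\infty$-bounded resonant nonlinearities. In these three papers $\lambda$ lies below the essential spectrum. Among variational results, we mention the compactness theorems of Liu, Su and Weth \cite{LSW}, Schechter's Landesman--Lazer theorems at isolated eigenvalues \cite{Sch}, and Li's study of resonance at the threshold under a monotonicity assumption \cite{Li}. Wang and Liu \cite{WL} used a relative index in a gap to find nonzero solutions of Hamiltonian and Dirac systems, assuming that the derivative of the nonlinearity stays in the gap. Our aim is to find the exact range of validity of the principle on $\R^N$.

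The potential $V$ is only required to satisfy, with some $\theta<1$ and $C>0$,
$$
\int_{\R^N}|V|u^2\,dx\le\theta\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}^2,\quad u\in H^1(\R^N). \leqno{(V)}
$$
This includes subcritical Hardy potentials, the Kato class, and in particular the \emph{Kato--Rellich} potentials, that is, $V\in L^\infty+L^p$ with $p\ge2$ and $p>N/2$. We write $A:=-\Delta+V-\lambda$ for the form sum. Let $\mathcal M$ be the space of real functions $q$ for which $u\mapsto qu$ is bounded from $H^1$ to $L^2$. The map $f$ is a Carath\'eodory function with the following properties.
\begin{itemize}
\item[$(S)$] There are $a_-\le a_+$ in $\mathcal M$ and $0\le m\in L^2(\R^N)$ such that, for a.e.\ $x$ and all $u$,
$$a_-(x)u^2-m(x)|u|\le uf(x,u)\le a_+(x)u^2+m(x)|u|.$$
\item[$(G)$] $\lambda\notin\sigma_{ess}(-\Delta+V-a_s)$ for $0\le s\le1$, where $a_s:=(1-s)a_-+sa_+$.
\item[$(L_\infty)$] The limit $\omega(x):=\lim_{|u|\to\infty}f(x,u)/u$ exists for a.e.\ $x$.
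\end{itemize}
When looking for nonzero solutions we add
\begin{itemize}
\item[$(L_0)$] $m=0$, the limit $\alpha(x):=\lim_{u\to0}f(x,u)/u$ exists for a.e.\ $x$, and $\lambda\notin\sigma(-\Delta+V-\alpha)$.
\end{itemize}
Condition $(G)$ holds if $\lambda<\inf\sigma_{ess}(-\Delta+V-a_+)$. It also holds if $a_\pm$ are constants and $[\lambda+a_-,\lambda+a_+]$ lies in any gap of $\sigma_{ess}(-\Delta+V)$.

In a gap the Morse indices are infinite, so we count crossings of eigenvalues, as in \cite{WL}. For $a_-\le p,q\le a_+$ put $b:=\min\{p,q\}-\ve$ with small $\ve>0$ and
\begin{equation}\label{index}
i(p,q):=\nu(b,p)-\nu(b,q),\qquad \nu(b,p):=\sum_{0\le s<1}\dim\Ker\big(A-b-s(p-b)\big).
\end{equation}
By Section 3 these sums are finite and $i(p,q)$ does not depend on $\ve$. Let $d^-(V,\lambda)$ be the total multiplicity of the eigenvalues of $-\Delta+V$ below $\lambda$. Then
\begin{equation}\label{below}
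i(p,q)=d^-(V-p,\lambda)-d^-(V-q,\lambda)\quad\text{if }\ \lambda<\inf\sigma_{ess}(-\Delta+V-a_+).
\end{equation}
For constants $p>q$, the number $i(p,q)$ counts the eigenvalues of $-\Delta+V$ in $[\lambda+q,\lambda+p)$.

A \emph{connecting orbit} is a function $u\in C(\R,H^1)\cap H^1_{loc}(\R,L^2)$ that satisfies $(P)_\lambda$ for a.e.\ $t$, has relatively compact range in $H^1$, tends to $0$ at one end of the time axis, and has only nonzero solutions of $(E)_\lambda$ as limit points at the other end. Note that solutions of $(E)_\lambda$ belong to $D(A)$, which is $H^2(\R^N)$ for Kato--Rellich potentials. We begin with the non-resonant case.

\begin{theorem}\label{T1}
Assume $(V)$, $(S)$, $(G)$, $(L_\infty)$ and $(L_0)$. If $\lambda\notin\sigma(-\Delta+V-\omega)$ and $i(\alpha,\omega)\ne0$, then $(E)_\lambda$ has a nonzero solution and $(P)_\lambda$ has a connecting orbit. The solutions of $(E)_\lambda$ form a compact subset of $H^1(\R^N)$.
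\end{theorem}

Let $l(x)$ be the Lipschitz bound assumed in \cite{CK1,CK2}, and $a(x)$ the upper bound for $f(x,u)/u$ assumed in \cite{CK1}. By \eqref{below}, the choice $a_-=-l$, $a_+=\min\{a,l\}$ gives \cite[Th.~1.1]{CK1}, and the choice $a_\pm=\pm l$ gives \cite[Th.~1.1]{CK2}.

Condition $(G)$ has no counterpart on bounded domains, and one would like to remove it. The next theorem shows that neither $(G)$ nor the index condition can be removed. We write $p\ll q$ if $\operatorname{ess\,inf}(q-p)>0$.

\begin{theorem}\label{T2}
Let $V$ be a Kato--Rellich potential. Let $a_\pm,\alpha,\omega\in L^\infty(\R^N)$ satisfy $a_-\ll\alpha,\omega\ll a_+$ and $\lambda\notin\sigma(-\Delta+V-\alpha)\cup\sigma(-\Delta+V-\omega)$. Denote by $\mathcal N$ the class of Carath\'eodory functions $f$, Lipschitz in $u$ uniformly in $x$, such that $f(x,u)/u$ has the limits $\alpha(x)$ at zero and $\omega(x)$ at infinity, and
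$$a_-(x)+\ve\le f(x,u)/u\le a_+(x)-\ve\quad\text{for some }\ve=\ve(f)>0.$$
Then $(E)_\lambda$ has a nonzero solution for every $f\in\mathcal N$ if and only if
$$\lambda\notin\sigma_{ess}(-\Delta+V-a_s)\ \text{ for }0<s<1\qquad\text{and}\qquad i(\alpha,\omega)\ne0 .$$
\end{theorem}

In particular, every Kato--Rellich $V$ and every pair of bounded non-resonant $\alpha,\omega$ admit a Lipschitz nonlinearity with these limits and with no nonzero solution. It suffices to take a wide enough constant sector.

For the resonant case put $X_0:=\Ker(A-\omega)$ and $g(x,u):=f(x,u)-\omega(x)u$. We use the following Landesman--Lazer and sign conditions, in which $g$ may be unbounded.
\begin{itemize}
\item[$(LL)_\pm$] There is a measurable $M:\R^N\to[0,\infty)$ such that $\pm ug(x,u)\ge-M(x)|u|$ and, for every $\varphi\in X_0\setminus\{0\}$, we have $M\varphi\in L^1(\R^N)$ and
$$\int_{\R^N}\liminf_{t\to+\infty}\big[\pm g(x,t\varphi(x))\varphi(x)\big]\,dx\in(0,+\infty].$$
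\item[$(SR)_\pm$] Nonzero elements of $X_0$ are nonzero a.e., $\pm ug(x,u)\ge0$, and $\liminf_{|u|\to\infty}|ug(x,u)|>0$ for $x$ in a set of positive measure. If $m=0$, it suffices that for each $x$ in such a set $g(x,u)\neq0$ for all large $|u|$.
\end{itemize}
If $V+\omega$ and $\omega$ are in the Kato class, the elements of $X_0$ decay exponentially \cite[Th.~C.3.4]{Si}, so any $M\in L^2+L^\infty$ is allowed. If $V-\omega$ is a Kato--Rellich potential, the first requirement in $(SR)_\pm$ follows from unique continuation \cite{dFG,JK}.

\begin{theorem}\label{T3}
Assume $(V)$, $(S)$, $(G)$, $(L_\infty)$ and one of the conditions $(LL)_\pm$, $(SR)_\pm$. Then the set of solutions of $(E)_\lambda$ is nonempty and compact in $H^1(\R^N)$.
\end{theorem}

\begin{theorem}\label{T4}
Assume $(V)$, $(S)$, $(G)$, $(L_\infty)$, $(L_0)$ and one of the following:
\begin{itemize}
\item[(i)] $(LL)_+$ or $(SR)_+$ holds, and $i(\alpha,\omega)\ne\dim X_0$;
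\item[(ii)] $(LL)_-$ or $(SR)_-$ holds, and $i(\alpha,\omega)\ne0$.
\end{itemize}
Then $(E)_\lambda$ has a nonzero solution and $(P)_\lambda$ has a connecting orbit.
\end{theorem}

With $\omega=0$ these results contain \cite[Th.~1.2, 1.3]{CK1} and \cite[Th.~1.2]{CK2}, subject to one proviso. The hypothesis $\lambda\notin\sigma(-\Delta+V-\alpha)$ is not listed in the last two of those theorems. It is used in the proof in \cite{CK1}, and Remark \ref{rem} shows that it cannot be omitted.

In a gap the equilibria of $(P)_\lambda$ have infinitely many unstable directions, so the Conley--Rybakowski index of the semiflow is not available. We compute Conley indices for Galerkin approximations instead (compare \cite{GIP}). The estimates come from testing the equation with a reflection of $u$. This device is due to Lazer \cite{La} and was applied to unbounded resonant terms in \cite{IN}. We construct a reflection that serves the whole sector at once, and we use dissipation of energy in place of tail estimates to keep the approximate orbits from vanishing in the limit. The necessity part of Theorem \ref{T2} combines the non-crossing rule for eigenvalues (see \cite{Te}) with a Baire category argument in the spirit of \cite{Si2}.

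Section 2 recalls the Conley index, and Section 3 constructs the reflection and the relative index. In Section 4 we obtain solutions and connecting orbits from a single geometric inequality. It is verified in Section 5 without resonance and in Section 6 at resonance. Section 7 contains the proof of Theorem \ref{T2}.

\section{Preliminaries on the Conley index}

We only need flows on finite-dimensional spaces. All our vector fields are locally Lipschitz away from $0$ and bounded by $C|u|$. By Gronwall's inequality they generate flows, which depend continuously on parameters.

A compact invariant set $K$ is \emph{isolated} if it is the largest invariant set in some compact neighborhood of $K$, called an isolating neighborhood. Its Conley index $h(K)$ is a pointed homotopy type. Let $\Sigma^k$ denote the type of the pointed $k$-sphere. We use the following facts from \cite[Ch.~I]{Ry}; the last one is contained in Theorems 11.5 and 11.6 there.
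\begin{itemize}
\item[(H1)] The index is constant along a continuous family of flows with a common isolating neighborhood.
\item[(H2)] For a hyperbolic linear flow with $k$-dimensional unstable space, $h(\{0\})=\Sigma^k$.
\item[(H3)] If $K_0\subset K$ are isolated, $h(K_0)=\Sigma^j$, $h(K)=\Sigma^k$ and $j\ne k$, then $K$ contains a full orbit that does not lie in $K_0$ but has one of its two limit sets in $K_0$.
\end{itemize}

\section{Properties of the Schr\"odinger operator}

From now on $\|\cdot\|$ is the norm of $H^1=H^1(\R^N)$, while $|\cdot|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. In Sections 3--6 we assume $(V)$, $(S)$, $(G)$ and $(L_\infty)$; the present section uses only $(V)$ and $(G)$. For $q\in\mathcal M$ put
$$\fa_q(u,v):=\int\nabla u\cdot\nabla v+(V-\lambda-q)uv\,dx,\qquad \fa_q(u):=\fa_q(u,u).$$
Since $\int|q|u^2\le C\|u\|\,|u|_2$, the expression $\fa_q(u)+C|u|_2^2$ is equivalent to $\|u\|^2$ for large $C$. By the spectral theorem, $0\notin\sigma_{ess}(A-q)$ if and only if $A-q:H^1\to H^{-1}$ is Fredholm. As this is an open condition, we may lower $a_-$ by a small positive constant without affecting $(S)$ and $(G)$. We do so, and set
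$$\Q:=\{q\in\mathcal M\mid a_-\le q\le a_+\},\qquad l:=|a_-|+|a_+|.$$
Thus $a_-\ll a_+$, and the potential $b$ in \eqref{index} belongs to $\Q$.

\begin{proposition}\label{split}
There are closed subspaces $U_\pm\subset H^1$ and $c>0$ such that $U_-\oplus U_+$ is closed, has finite codimension, and
\begin{equation}\label{Upm}
\pm\fa_q(u)\ge c\|u\|^2\quad\text{for all }u\in U_\pm,\ q\in\Q.
\end{equation}
For each $p\in\Q$ the operator $A-p$ is Fredholm, and there is a finite-dimensional complement $Z^p=Z^p_-\oplus\Ker(A-p)\oplus Z^p_+$ of $U_-\oplus U_+$ such that $\pm\fa_p$ is coercive on $X^p_\pm:=U_\pm\oplus Z^p_\pm$. The numbers $d(p):=\dim Z^p_-$ satisfy
\begin{equation}\label{cross}
d(q)-d(b)=\nu(b,q)\quad\text{for }b,q\in\Q,\ b\ll q.
\end{equation}
\end{proposition}

\begin{proof}
For $b\ll q$ in $\Q$, the form $\fa_b$ with domain $H^1$ is densely defined, closed and semibounded in $L^2(\R^N,(q-b)dx)$. Let $S_{b,q}$ be the associated self-adjoint operator. The form of $S_{b,q}-s$ is $\fa_{b+s(q-b)}$. Hence $S_{b,q}-s$ and $A-b-s(q-b)$ have the same kernel and are Fredholm for the same $s$.

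By $(G)$, the essential spectrum of $S_{a_-,a_+}$ misses $[0,1]$. Let $U_-$ and $U_+$ be its spectral subspaces for $(-\infty,0)$ and $(1,\infty)$, intersected with $H^1$. Their sum is closed and has finite codimension. Moreover $-\fa_{a_-}$ is coercive on $U_-$ and $\fa_{a_+}$ is coercive on $U_+$. Since $\fa_{a_+}\le\fa_q\le\fa_{a_-}$, we get \eqref{Upm}. For $u_\pm\in U_\pm$ and $q\in\Q$ it follows that
\begin{equation}\label{lazer}
\fa_q(u_++u_-,u_+-u_-)=\fa_q(u_+)-\fa_q(u_-)\ge\tfrac c2\|u_++u_-\|^2 .
\end{equation}
By the Lax--Milgram lemma, $\fa_p$ defines an isomorphism of $U_-\oplus U_+$ onto its dual. So the $\fa_p$-orthogonal space $Z^p$ of $U_-\oplus U_+$ is a complement, and $A-p$ is Fredholm. The null space of $\fa_p$ on $Z^p$ is $\Ker(A-p)$, and diagonalizing $\fa_p$ on $Z^p$ gives $Z^p_\pm$.

To prove \eqref{cross} we use the following observation. Suppose $H^1=G_-\oplus G_+=G_-'\oplus G_+'$ with closed summands. Let $\fb$ be a bounded symmetric form such that $-\fb$ is coercive on $G_-$ and $G'_-$, $\fb\ge0$ on $G_+$ and $G_+'$, and $\fb(G_-',G_+')=0$. Then $H^1=G_-\oplus G_+'$. Indeed, the projection $\pi:G_-\to G_-'$ along $G_+'$ satisfies $\fb(\pi u)\le\fb(u)$, so it is injective with closed range. If it were not onto, some nonzero $y\in G_-'$ would be $\fb$-orthogonal to $\pi G_-$, and hence to $G_-$. Then $\fb$ would be negative definite on $G_-\oplus\R y$, although this space meets $G_+$ nontrivially.

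Now let $L_-,L_0,L_+\subset H^1$ correspond to the parts of the spectrum of $S_{b,q}$ in $(-\infty,0)$, $[0,1)$ and $[1,\infty)$. The essential spectrum misses $[0,1]$, so $\dim L_0=\nu(b,q)<\infty$. The observation, applied to $\fa_b$ and to $\fa_q$, gives
$$H^1=X^b_-\oplus L_0\oplus L_+=X^q_-\oplus L_+ .$$
Computing the codimension of $U_-\oplus L_+$ in both ways yields \eqref{cross}.
\end{proof}

It follows that $i(p,q)=d(p)-d(q)$. If $\lambda<\inf\sigma_{ess}(-\Delta+V-a_+)$, then $\dim X^p_-$ is the finite Morse index $d^-(V-p,\lambda)$, which proves \eqref{below}.

\begin{lemma}\label{key}
Fix $p\in\Q$ and $\kappa=\pm1$. Write $u=u_-+u_0+u_+$ according to $H^1=X^p_-\oplus\Ker(A-p)\oplus X^p_+$, and put $Ju:=u_+-u_--\kappa u_0$. There is $c>0$ with the following properties, for any $q_n\in\Q$.
\begin{itemize}
\item[(i)] If $v_n\wto v$ in $H^1$ and $(q_n-p)v\to0$ a.e., then
$$\fa_{q_n}(v_n,Jv_n)\ge c\|v-v_0\|^2+c\|v_n-v\|^2+o(1).$$
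\item[(ii)] If $q_n\to p$ a.e., then for large $n$ we have $\pm\fa_{q_n}(u)\ge\frac c2\|u\|^2$ for all $u\in X^p_\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\zeta_n\wto0$ in $H^1$, then $|\zeta_n|\wto0$ in $L^2$ by the Rellich--Kondrachov theorem. Since $|q_n|\le l\in\mathcal M$, this gives
\begin{equation}\label{mixed}
\fa_{q_n}(y,\zeta_n)\to0\quad\text{for each }y\in H^1.
\end{equation}
Thus, with $z_n:=v_n-v$,
$$\fa_{q_n}(v_n,Jv_n)=\fa_{q_n}(v,Jv)+\fa_{q_n}(z_n,Jz_n)+o(1).$$
By dominated convergence the first term tends to $\fa_p(v,Jv)=\fa_p(v_+)-\fa_p(v_-)$. The $Z^p$-component of $z_n$ tends to $0$ strongly, so \eqref{lazer} applies to the second term up to $o(1)$. This proves (i). For unit vectors $v_n\in X^p_\pm$ the right-hand side in (i) is $c+o(1)$, so (ii) follows by contradiction.
\end{proof}

\section{Galerkin flows and connecting orbits}

For $u\ne0$ let $q(x,u)$ be the point of $[a_-(x),a_+(x)]$ nearest to $f(x,u)/u$, and put $q(x,0):=\omega(x)$. By $(S)$ we have $\omega\in\Q$ and
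\begin{equation}\label{qr}
f(x,u)=q(x,u)u+r(x,u),\qquad |r|\le m,\qquad q(x,u)\to\omega(x)\ \text{ as }|u|\to\infty .
\end{equation}
The Nemytskii operator $F(u):=f(\cdot,u)$ satisfies $|F(u)|\le l|u|+m$. Passing to a.e.\ convergent subsequences, we see that $F:H^1\to L^2$ is continuous and sequentially weakly continuous. The solutions of $(E)_\lambda$ are the critical points of the $C^1$ functional
$$\E(u):=\tfrac12\fa_0(u)-\Psi(u),\qquad\Psi(u):=\int_{\R^N}\int_0^{u(x)}f(x,s)\,ds\,dx .$$
We have $|\Psi(u)-\Psi(v)|\le C(1+\|u\|+\|v\|)|u-v|_2$, which has two consequences.
\begin{itemize}
\item[(E1)] A set on which $\E$ and $|\cdot|_2$ are bounded is bounded in $H^1$.
\item[(E2)] If $(u_n)$ is bounded in $H^1$, $|u_n-u|_2\to0$ and $\E(u_n)\to\E(u)$, then $\fa_0(u_n)\to\fa_0(u)$, and so $u_n\to u$ in $H^1$.
\end{itemize}

\begin{lemma}\label{PS}
If $u_n\wto u$ in $H^1$ and $\E'(u_n)\to0$, then $u_n\to u$ in $H^1$ and $\E'(u)=0$.
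\end{lemma}

\begin{proof}
Put $z_n:=u_n-u$ and $q_n:=q(\cdot,u_n)$, and take any $J$ from Lemma \ref{key}. By \eqref{qr}, \eqref{mixed} and Lemma \ref{key}(i) with $v=0$,
\[o(1)=\E'(u_n)Jz_n=\fa_{q_n}(z_n,Jz_n)+o(1)\ge c\|z_n\|^2+o(1).\qedhere\]
\end{proof}

In the rest of Sections 4--6, $u=u_-+u_0+u_+$ is the decomposition for $p=\omega$, and
$$w:=u_-+u_+,\qquad J_\infty u:=u_+-u_--\kappa u_0 .$$
We put $k_\kappa:=\dim X_0$ if $\kappa=1$ and $k_\kappa:=0$ if $\kappa=-1$.

\begin{theorem}\label{abstract}
Suppose that, for some $\kappa=\pm1$ and $R,\delta>0$,
\begin{equation}\label{Jinf}
\E'(u)J_\infty u>\delta\|w\|^2\quad\text{whenever }\|u\|\ge R.
\end{equation}
Then the set of solutions of $(E)_\lambda$ is nonempty and compact. If moreover $(L_0)$ holds and $i(\alpha,\omega)\ne k_\kappa$, then $(P)_\lambda$ has a connecting orbit.
\end{theorem}

\begin{proof}
Choose increasing finite-dimensional spaces $U_{\pm,n}$ with dense union in $U_\pm$. The spaces $Y_n:=U_{-,n}\oplus Z^\omega\oplus U_{+,n}$ are invariant under $J_\infty$. Gradients on $Y_n$ will be taken with respect to the $L^2$ product.

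By \eqref{Jinf}, on the sphere $\|u\|=R$ the field $\nabla(\E|_{Y_n})$ is linearly homotopic, without zeros, to the isomorphism $J_\infty$. So it has nonzero Brouwer degree and vanishes at some point of the ball. A weak limit of these points solves $(E)_\lambda$. Compactness of the solution set follows from \eqref{Jinf} and Lemma \ref{PS}.

Now assume $(L_0)$ and $i(\alpha,\omega)\neq k_\kappa$. We may arrange that $Z^\alpha\subset Y_1$. Counting dimensions gives $Y_n=U_{-,n}\oplus Z^\alpha\oplus U_{+,n}$. Hence $Y_n$ is also invariant under the reflection $J_0$ given by Lemma \ref{key} for $p=\alpha$.

\emph{Step 1. The approximate flows.} There is $\rho>0$ such that
\begin{equation}\label{Jzero}
\E'(u)J_0u>0\quad\text{whenever }0<\|u\|\le\rho .
\end{equation}
Otherwise the inequality fails along a sequence $u_n\to0$ with $v_n:=u_n/\|u_n\|\wto v$, and we may assume that both sequences converge a.e. Then $q_n:=q(\cdot,u_n)\to\alpha$ a.e.\ on $\{v\ne0\}$. As $\Ker(A-\alpha)=\{0\}$, Lemma \ref{key}(i) gives $0\ge\fa_{q_n}(v_n,J_0v_n)\ge c+o(1)$, which is absurd.

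Smooth functions are dense in $C^1(Y_n\setminus\{0\})$ for the strong Whitney topology \cite[Ch.~2]{Hi}. So there is a smooth function $\E_n$ on $Y_n\setminus\{0\}$ that satisfies the strict inequalities \eqref{Jinf}, \eqref{Jzero} and
\begin{equation}\label{approx}
|\E_n(u)-\E(u)|+|\nabla\E_n(u)-\nabla(\E|_{Y_n})(u)|_2\le\min\{1/n,\|u\|^2\}.
\end{equation}
With $\E_n(0):=0$ it is of class $C^1$ on $Y_n$. Take a Lipschitz function $\chi:H^1\to[0,1]$ equal to $0$ for $\|u\|\le R$ and to $1$ for $\|u\|\ge2R$. For $s\in[0,1]$ consider on $Y_n$ the equation
\begin{equation}\label{flow}
\dot u=-W_s(u),\qquad W_s(u):=(1-s\chi(u))\nabla\E_n(u)+s\chi(u)J_\infty u .
\end{equation}

\emph{Step 2. The bounded full orbits of \eqref{flow} are bounded in $H^1$ uniformly in $n$ and $s$.} The dissipation $D(u):=\E_n'(u)W_s(u)$ is nonnegative. It vanishes only at critical points of $\E_n$, and these satisfy $\|u\|<R$. Hence both limit sets of a bounded full orbit lie in $\{\|u\|<R\}$, and
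\begin{equation}\label{diss}
|\E_n(u(t))|\le C,\qquad\int_\R D(u(t))\,dt\le C .
\end{equation}
Here and below the constants do not depend on $n$, $s$ or the orbit.

Let $P$ be the $L^2$-orthogonal projection onto $X_0$. Since $Pu=u_0+Pw$, we have $J_\infty u=-\kappa Pu+y$ with $|y|_2\le C\|w\|$. We claim that
\begin{equation}\label{Pest}
\kappa\langle W,Pu\rangle\le C\,\E_n'(u)W\quad\text{for }\|u\|\ge R\text{ and }W\in\{\nabla\E_n(u),J_\infty u\}.
\end{equation}
For $W=\nabla\E_n(u)$, inequality \eqref{Jinf} gives $\kappa\langle W,Pu\rangle\le C|W|_2\|w\|-\delta\|w\|^2\le C'|W|_2^2$. For $W=J_\infty u$ the left-hand side equals $-|Pu|_2^2+\kappa\langle y,Pu\rangle\le C\|w\|^2$, and \eqref{Jinf} applies again.

By \eqref{Pest}, $\kappa\frac{d}{dt}|Pu|_2^2\ge-2CD(u)$ as long as $\|u\|\ge R$. Each maximal time interval on which $\|u\|>R$ is bounded, and $\|u\|=R$ at its ends. We integrate up to its right end if $\kappa=1$, and from its left end if $\kappa=-1$. By \eqref{diss} we obtain $|Pu(t)|_2\le C_1$ for all $t$.

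If $|Pu|_2\le C_1$, then $\|u\|\le C(1+\|w\|)$. So there is $R_1\ge R$ such that for these $u$ the condition $\|u\|\ge R_1$ implies $\E_n'(u)J_\infty u\ge|J_\infty u|_2$, and therefore $|\nabla\E_n(u)|_2\ge1$. Both fields in \eqref{Pest} then satisfy $|W|_2\le\E_n'(u)W$. Thus $|\dot u|_2\le D(u)$ whenever $\|u\|\ge R_1$. Now \eqref{diss} bounds $|u(t)|_2$, and (E1) bounds $\|u(t)\|$.

\emph{Step 3. Conley indices.} Let $K_n$ be the union of the bounded full orbits of $\dot u=-\nabla\E_n(u)$. By Step 2 and (H1), $h(K_n)$ can be computed with the field $W_1$. The difference $W_1-J_\infty$ is bounded on $Y_n$ and $J_\infty$ is hyperbolic. By variation of constants, the bounded orbits stay uniformly bounded along the linear homotopy from $W_1$ to $J_\infty$. So (H1) and (H2) give
$$h(K_n)=\Sigma^{\dim U_{-,n}+d(\omega)+k_\kappa}.$$
By \eqref{Jzero}, $\E_n$ decreases strictly along the nonzero solutions of $\dot u=-(1-s)\nabla\E_n(u)-sJ_0u$ in the ball $\|u\|\le\rho$. Hence $\{0\}$ is the largest invariant set in this ball for every $s\in[0,1]$, and
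$$h(\{0\})=\Sigma^{\dim U_{-,n}+d(\alpha)}.$$
The two exponents differ. By (H3) there is a nonzero orbit $u_n$ in $K_n$ that tends to $0$ at one end. Along a subsequence this is always the same end, say $+\infty$; the other case is identical. The orbit cannot stay in the ball of radius $\rho$, so after a time shift
\begin{equation}\label{norm}
\|u_n(0)\|=\rho,\qquad\|u_n(t)\|\le\rho\ \text{ for }t\ge0,\qquad\sup_t\|u_n(t)\|+\int_\R|\dot u_n|_2^2\,dt\le C .
\end{equation}

\emph{Step 4. Passage to the limit.} By \eqref{norm} and the Arzel\`a--Ascoli theorem for the weak topology, we may assume that $u_n(t)\wto u(t)$ in $H^1$ for all $t$, and $\dot u_n\wto\dot u$ in $L^2(\R,L^2)$. Using \eqref{approx} and the weak continuity of $F$, we pass to the limit in the time-integrated Galerkin equations. This gives $Au=F(u)-\dot u\in L^2_{loc}(\R,L^2)$. Consequently $\fa_0(u(t))$ is absolutely continuous with derivative $2\langle Au,\dot u\rangle$ (see \cite[Lemme 3.3]{Br}), and $u\in C(\R,H^1)$. The identity $\Psi(v+z)-\Psi(v)=\int_0^1\langle F(v+sz),z\rangle ds$ shows that $\Psi(u(t))$ is absolutely continuous with derivative $\langle F(u),\dot u\rangle$. Hence
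\begin{equation}\label{energy}
\tfrac{d}{dt}\E(u(t))=-|\dot u(t)|_2^2 .
\end{equation}

Suppose that $u\equiv0$. For each $t$, Lemma \ref{key}(i) with $v=0$ gives
$$c\|u_n(t)\|^2\le\E'(u_n(t))J_0u_n(t)+o(1)\le C|\dot u_n(t)|_2\|u_n(t)\|+o(1).$$
By bounded convergence, for every $T\ge1$,
\begin{equation}\label{intT}
\int_{-T}^T\|u_n\|^2dt\le C\int_{-T}^T|\dot u_n|_2^2\,dt+o(1),
\end{equation}
with $C$ independent of $T$. The function $e_n(t):=\E_n(u_n(t))$ is monotone, and $|e_n|\le C\|u_n\|^2$ because $m=0$. For $|t|\le1$ it follows that
$$(T-1)|e_n(t)|\le\int_{-T}^T|e_n(\tau)|\,d\tau\le C+o(1).$$
As $T$ is arbitrary, $e_n(t)\to0$ on $[-1,1]$. Therefore $\int_{-1}^1|\dot u_n|_2^2\,dt=e_n(-1)-e_n(1)\to0$. Together with \eqref{intT} for $T=1$, this yields $|u_n(0)|_2\to0$. By (E2), $\|u_n(0)\|\to0$, contrary to \eqref{norm}. Thus $u\not\equiv0$.

\emph{Step 5. Limit sets.} Let $|t_j|\to\infty$. Since $\dot u\in L^2(\R,L^2)$, there are $s_j\in[t_j,t_j+1]$ with $\E'(u(s_j))\to0$. By Lemma \ref{PS}, a subsequence of $u(s_j)$ converges to a solution $\bar u$ of $(E)_\lambda$. Both $|u(t_j)-u(s_j)|_2$ and $\E(u(t_j))-\E(u(s_j))$ tend to $0$, so $u(t_j)\to\bar u$ along this subsequence by (E2). Thus $u(\R)$ is relatively compact and both limit sets consist of solutions. Since $\|u(t)\|\le\rho$ for $t\ge0$, \eqref{Jzero} shows that $u(t)\to0$ as $t\to+\infty$. If $0$ were also a limit point at $-\infty$, then \eqref{energy} would give $u\equiv0$. So $u$ is a connecting orbit.
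\end{proof}

\section{The non-resonant case}

If \eqref{Jinf} fails for a given $\kappa$ and all $R,\delta$, then there are $u_n$ such that
\begin{equation}\label{bad}
\rho_n:=\|u_n\|\to\infty,\qquad\E'(u_n)J_\infty u_n\le\|w_n\|^2/n .
\end{equation}

\begin{lemma}\label{blow}
If \eqref{bad} holds, then a subsequence of $u_n/\rho_n$ converges in $H^1$ to some $\varphi\in X_0$ with $\|\varphi\|=1$.
\end{lemma}

\begin{proof}
We may assume that $v_n:=u_n/\rho_n$ tends to some $\varphi$ weakly and a.e. Then $q_n:=q(\cdot,u_n)\to\omega$ a.e.\ on $\{\varphi\ne0\}$. Dividing \eqref{bad} by $\rho_n^2$ and using \eqref{qr}, we get $\fa_{q_n}(v_n,J_\infty v_n)\le o(1)$. By Lemma \ref{key}(i), $\varphi\in X_0$ and $v_n\to\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $X_0=\{0\}$, so \eqref{Jinf} holds by Lemma \ref{blow}, and $k_\kappa=0$. Apply Theorem \ref{abstract}.
\end{proof}

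\section{The resonant case}

\begin{proposition}\label{geom}
If $(LL)_\pm$ or $(SR)_\pm$ holds, then \eqref{Jinf} holds with $\kappa=\pm1$, respectively.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{Gamma}
\E'(u)J_\infty u=\fa_\omega(u_+)-\fa_\omega(u_-)+\int\Gamma\,dx,\qquad\Gamma:=g(x,u)(\kappa u_0+u_--u_+).
\end{equation}
We treat $\kappa=1$. For $\kappa=-1$, replace $g$ by $-g$ and exchange $u_+$ with $u_-$ in the estimates of $\Gamma$.

Suppose that \eqref{bad} holds, and let $\varphi$ be given by Lemma \ref{blow}. We omit the index $n$ from $u_n$ and its components. Then $\|w\|=o(\rho_n)$, and we may assume that $u_0/\rho_n\to\varphi$ and $u_\pm/\rho_n\to0$ a.e. Also $|u_0|/\rho_n\le\Phi:=C\sum_j|\varphi_j|$, where $(\varphi_j)$ is a basis of $X_0$. Put
$$\xi:=|u_+|+|u_-|,\qquad\Omega_n:=\{\xi\le|u_0|/2\},$$
so that $\|\xi\|\le C\|w\|$. Almost every point of $\{\varphi\ne0\}$ lies in $\Omega_n$ for large $n$. On $\Omega_n$ both $u$ and $u_0+u_--u_+$ lie between $u_0/2$ and $3u_0/2$. Off $\Omega_n$ we have $|u_0+u_--u_+|\le3\xi$. We shall also use the identity
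\begin{equation}\label{square}
u\,(u_0+u_--u_+)=(u_0+u_-)^2-u_+^2 .
\end{equation}

\emph{The case $(LL)_+$.} On $\Omega_n$ we have $\Gamma/\rho_n\ge-\frac32M|u_0|/\rho_n\ge-\frac32M\Phi$, and the middle term tends to $0$ on $\{\varphi=0\}$. By Fatou's lemma and $(LL)_+$ there is $\gamma>0$ such that, for large $n$,
\begin{equation}\label{fatou}
\int_{\Omega_n}\Gamma\,dx\ge\gamma\rho_n .
\end{equation}
Choose $t_n\to\infty$ with $t_n\|w\|=o(\rho_n)$. Let $b_n:=q(x,u)-\omega$ where $|u|>t_ne^{-|x|}/(1+l)$, and $b_n:=0$ elsewhere. Then $b_n\to0$ a.e., $|b_n|\le l$ and $|g(x,u)-b_nu|\le m+t_ne^{-|x|}$. Therefore
$$\int_{\Omega_n^c}\Gamma\,dx=\int_{\Omega_n^c}b_nu\,(u_0+u_--u_+)\,dx+o(\rho_n).$$
Fix $\ve\in(0,1)$ and write $b_n^\pm:=\max\{\pm b_n,0\}$. We bound the last integrand from below in three cases.
\begin{itemize}
\item Where $b_n\ge0$, it is at least $-b_n^+u_+^2$, by \eqref{square}.
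\item Where $b_n<0$ and $|u_0|\le\ve\xi$, it is at least $-b_n^-u_-^2-3\ve l\xi^2$, again by \eqref{square}.
\item Where $b_n<0$ and $|u_0|>\ve\xi$, it is at least $-(1+1/\ve)M|u_0|$. Indeed, the definition of $q$ gives $g(x,u)/u\le b_n<0$, so $|b_nu|\le M$.
\end{itemize}
By dominated convergence, $\int_{\Omega_n^c}M|u_0|\,dx=o(\rho_n)$. Combining these estimates with \eqref{Gamma} and \eqref{fatou}, we get
$$\E'(u)J_\infty u\ge\fa_{\omega+b_n^+}(u_+)-\fa_{\omega-b_n^-}(u_-)-C\ve\|w\|^2+\gamma\rho_n-o(\rho_n).$$
The potentials $\omega\pm b_n^\pm$ belong to $\Q$ and tend to $\omega$ a.e. By Lemma \ref{key}(ii), the first two terms together are at least $\frac c4\|w\|^2$ for large $n$. For small $\ve$ this contradicts \eqref{bad}.

\emph{The case $(SR)_+$.} Now $\varphi\ne0$ a.e. Hence $b_n:=q(x,u)-\omega\ge0$ tends to $0$ a.e., and $\mu_n:=\|m\|_{L^2(\Omega_n^c)}\to0$. On $\Omega_n$ we have $\Gamma\ge\frac13ug(x,u)$. Off $\Omega_n$, \eqref{qr} and \eqref{square} give $\Gamma\ge-b_nu_+^2-3m\xi$. By Lemma \ref{key}(ii) and Young's inequality, for large $n$,
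$$\E'(u)J_\infty u\ge\tfrac c8\|w\|^2-C\mu_n^2+\tfrac13\int_{\Omega_n}ug(x,u)\,dx .$$
The last integral has a positive lower limit by Fatou's lemma. Under the weaker condition allowed when $m=0$, it is still positive for large $n$, and then $\mu_n=0$. In both cases \eqref{bad} is contradicted.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T4}]
Combine Proposition \ref{geom} with Theorem \ref{abstract}.
\end{proof}

\begin{remark}\label{rem}
Let $\lambda$ be an isolated eigenvalue of $-\Delta+V$ of finite multiplicity, and let $f(x,u):=\ve e^{-|x|}u^3/(1+|u|^3)$. Then $\alpha=\omega=0$, $(LL)_+$ holds and $i(\alpha,\omega)=0\ne\dim X_0$. For a solution $u$ and $q:=f(x,u)/u\in[0,\ve]$, formulas \eqref{Gamma} and \eqref{square} give
$$0=\fa_q(u_+)-\fa_0(u_-)+\int q\,(u_0+u_-)^2dx.$$
For small $\ve$ this forces $u_\pm=0$ and then $u=0$. So Theorem \ref{T4} fails without the non-resonance condition in $(L_0)$.
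\end{remark}

\section{Necessity of the spectral conditions}

We work under the assumptions of Theorem \ref{T2}. For a Kato--Rellich $V$ and bounded $q$ we use two standard facts: unique continuation (see \cite{dFG,JK}) and local elliptic regularity.
\begin{itemize}
\item[(U)] A nonzero $u\in H^1$ with $(A-q)u=0$ is nonzero a.e.
\item[(R)] If $u\in H^1$ and $(A-q)u=h\in L^{2N}(\R^N)$, then on each ball a H\"older norm of $u$ is at most $C(|u|_2+\|h\|_{L^{2N}})$, uniformly for $q$ in bounded subsets of $L^\infty$.
\end{itemize}

\begin{proposition}\label{nec1}
If $0\notin\sigma_{ess}(A-a_s)$ for $0<s<1$ and $i(\alpha,\omega)=0$, then for some $f\in\mathcal N$ the only solution of $(E)_\lambda$ is $0$.
\end{proposition}

\begin{proof}
After shrinking the sector, we may assume that $(G)$ holds and that $a_-+3\ve\le\alpha,\omega\le a_+-3\ve$ with $\ve>0$. The set
$$\mathcal U:=\{q\mid a_-\ll q\ll a_+,\ \Ker(A-q)=\{0\}\}$$
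is open in $L^\infty$, and $d$ is locally constant on it by \eqref{cross}. We first join $\alpha$ to $\omega$ within $\mathcal U$.

For $(t,s)\in[0,1]\times[-1,1]$ define $Q(t,s)$ by $Q(t,0):=(1-t)\alpha+t\omega$, $Q(t,\pm1):=a_\pm\mp2\ve$ and affine interpolation in $s$. We claim that there are arbitrarily small $p\in L^\infty$ with
\begin{equation}\label{simple}
\dim\Ker(A-Q(t,s)-p)\le1\quad\text{for all }(t,s).
\end{equation}
Let $\mathcal B\subset L^\infty$ be a separable closed subspace containing $C_c(\R^N)$ and the range of $Q$. For $r\ge2$ let $\mathcal D_r$ consist of those $q\in\mathcal B$ with $a_-\ll q\ll a_+$ and $\dim\Ker(A-q)=r$. Take $q_0\in\mathcal D_r$ and a basis $\varphi_1,\dots,\varphi_r$ of the kernel. By the Lyapunov--Schmidt reduction, near $q_0$ the set $\mathcal D_r$ is the zero set of a smooth matrix function $(M_{jk})$ with $M_{jk}'(q_0)p=-\int p\varphi_j\varphi_k$.

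The functions $\varphi_1^2,\varphi_1\varphi_2,\varphi_2^2$ are linearly independent. Indeed, the zeros of a nonzero quadratic form on $\R^2$ lie on at most two lines, so a linear relation would contradict (U). Hence the derivative of $(M_{11},M_{12},M_{22})$ at $q_0$ is invertible on some three-dimensional $W\subset\mathcal B$. By the implicit function theorem, near $q_0$ the set $\mathcal D_r$ lies in the graph $\mathcal H$ of a Lipschitz map from a closed ball in a complement of $W$ into $W$. The set $\mathcal H-\operatorname{range}Q$ is closed. It meets each translate of $W$ in a Lipschitz image of a planar set, so it is nowhere dense in $\mathcal B$. Countably many such graphs cover $\bigcup_r\mathcal D_r$, and Baire's theorem gives \eqref{simple}.

Put $q_{t,s}:=Q(t,s)+p$ with $\|p\|_{L^\infty}<\ve$, and $k:=d(\alpha)=d(\omega)$. Since $q_{t,-1}\ll\alpha\ll q_{t,1}$, formula \eqref{cross} gives
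$$d(q_{t,-1})+\dim\Ker(A-q_{t,-1})\le k\le d(q_{t,1}).$$
By \eqref{cross} and \eqref{simple}, for fixed $t$ the kernel of $A-q_{t,s}$ is nontrivial at finitely many $s$, and $d(q_{t,s})$ increases by one just after each of them. So
$$I_t:=\{s\in(-1,1)\mid q_{t,s}\in\mathcal U,\ d(q_{t,s})=k\}$$
is a nonempty interval. The set $\{(t,s)\mid s\in I_t\}$ is relatively open with nonempty connected fibers, hence path connected. For small $p$ it contains $(0,0)$ and $(1,0)$, and the segments $[\alpha,\alpha+p]$, $[\omega,\omega+p]$ lie in $\mathcal U$. As $\mathcal U$ is open, we obtain a polygonal path $\pi:[-\infty,\infty]\to\mathcal U$ with $\pi(\tau)=\alpha$ for $\tau\le0$ and $\pi(\tau)=\omega$ for $\tau\ge1$.

The functions $f_n(x,u):=\pi(n^{-1}\log|u|)(x)\,u$ belong to $\mathcal N$. Suppose that each of them admits a solution $u_n\ne0$. Along a subsequence, $u_n/\|u_n\|\to v$ weakly and a.e., and $n^{-1}\log\|u_n\|\to\tau\in[-\infty,\infty]$. Lemma \ref{key}(i) shows that $v\ne0$. Almost everywhere on $\{v\ne0\}$ we have $n^{-1}\log|u_n(x)|\to\tau$. Thus $f_n(\cdot,u_n)/\|u_n\|\to\pi(\tau)v$ a.e.\ and weakly in $L^2$. It follows that $(A-\pi(\tau))v=0$, contrary to $\pi(\tau)\in\mathcal U$.
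\end{proof}

\begin{proposition}\label{nec2}
If $0\in\sigma_{ess}(A-\beta)$ for some $\beta$ with $a_-\ll\beta\ll a_+$, then for some $f\in\mathcal N$ the only solution of $(E)_\lambda$ is $0$.
\end{proposition}

\begin{proof}
Choose $\ve>0$ with $a_-+3\ve\le\alpha,\beta,\omega\le a_+-3\ve$, and put $b_\pm:=a_\pm\mp\ve$. Let $f_*(x,u):=(\alpha+\omega u^2)u/(1+u^2)$. Fix $\Lambda$ larger than $\|a_\pm\|_{L^\infty}$ and than the Lipschitz constant of $f_*$. Let $\mathcal G$ be the set of Carath\'eodory functions $g$ that are $\Lambda$-Lipschitz in $u$ and satisfy $b_-\le g/u\le b_+$. It is complete in the metric
$$\operatorname{dist}(g,\tilde g):=\int e^{-|x|}\sup_{u\ne0}\frac{|g(x,u)-\tilde g(x,u)|}{|u|}\,dx .$$
The elements with limits $\alpha$ and $\omega$ form a closed subset $\mathcal G_0\subset\mathcal N$. Call $g\in\mathcal G$ \emph{strict} if its Lipschitz constant is less than $\Lambda$ and both bounds on $g/u$ hold with a uniform positive margin. Convex combinations with $f_*$ show that strict elements are dense in $\mathcal G_0$.

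The weakly compact sets
$$T_n:=\{u\in H^1\mid\|u\|\le n,\ \|u\|_{L^2(\{|x|<n\})}\ge1/n\}$$
cover $H^1\setminus\{0\}$. By a \emph{$g$-solution} we mean a solution of $Au=g(\cdot,u)$ in $H^1$. From (R) we get the following stability property.
\begin{itemize}
\item[$(*)$] Let $g_j,g\in\mathcal G$ and $g_j(x,u)\to g(x,u)$ for a.e.\ $x$ and all $u$. Then any sequence of $g_j$-solutions in $T_n$ has a subsequence that converges weakly and locally uniformly to a $g$-solution in $T_n$.
\end{itemize}
In particular, the set $\mathcal O_n$ of those $g\in\mathcal G$ that have no solution in $T_n$ is open. By Baire's theorem it suffices to show that $\mathcal O_n\cap\mathcal G_0$ is dense in $\mathcal G_0$ for each $n$.

For this it is enough to approximate a strict $f\in\mathcal G_0$ by strict functions $g\in\mathcal O_n$, without regard to their limits. Indeed, let $\chi(t):=\max\{1-|t|,0\}$ and
$$g_j:=f+\chi(j^{-1}\log|u|)(g-f).$$
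The Lipschitz constant of $g_j$ exceeds the larger of those of $f$ and $g$ by at most $C/j$, and $g_j\to g$ pointwise. So $g_j\in\mathcal G_0\cap\mathcal O_n$ for large $j$ by $(*)$, and $\operatorname{dist}(g_j,f)\le\operatorname{dist}(g,f)$. We construct $g$ in three steps.

\emph{Step 1. Reduction to finitely many solutions.} Let $B$ be a large ball and $\psi(t):=\min\{1,\max\{t+2,0\}\}$. For large $j$, the function $\alpha u+1_B(x)\psi(j^{-1}\log|u|)(f-\alpha u)$ is strict, and it is close to $f$ by dominated convergence. Mollify it in $u$ with a narrow even kernel. We obtain a strict $g$ close to $f$ such that $\partial_u^2g$ is bounded and, for some $\tau>0$, $g=\alpha u$ whenever $x\notin B$ or $|u|\le\tau$.

Let $\mathcal C:=C(\overline B)$. By (R), the operator $Kh:=((A-\alpha)^{-1}1_Bh)|_B$ is compact from $L^{2N}(B)$ to $\mathcal C$. For $p\in\mathcal C$, restriction to $B$ identifies the $(g+1_Bpu)$-solutions with the zeros in $\mathcal C$ of
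$$\Theta(u,p):=u-K\big(g(\cdot,u)-\alpha u+pu\big).$$
The map $\Theta$ is $C^1$, and $D_u\Theta$ is a compact perturbation of the identity. So the range of $D\Theta$ is closed. At a zero with $u\ne0$, the space $u\,\mathcal C$ is dense in $L^{2N}(B)$ by (U). Hence the range of $D\Theta$ contains that of $K$, and so it is all of $\mathcal C$. Apply the Sard--Smale theorem \cite{Sm} to the projection $(u,p)\mapsto p$ on the manifold of these zeros, which is a Fredholm map of index $0$. We find arbitrarily small $p$ for which $D_u\Theta$ is invertible at all nontrivial zeros of $\Theta(\cdot,p)$.

Fix such a $p$ and rename $g+1_Bpu$ as $g$. By $(*)$ there are only finitely many $g$-solutions $u_1,\dots,u_k$ in $T_n$. If there are none, we are done.

\emph{Step 2. Reduction to linear equations.} Let $\eta>0$ be small and $\eta':=\eta/(2k+2)$. For each $x\in B$, at least one of the grids $\eta(\mathbb Z+j/(k+1))$, $0\le j\le k$, has distance at least $\eta'$ from all the points $u_i(x)$. Let $g_\eta(x,\cdot)$ be the piecewise affine interpolant of $g(x,\cdot)$ on the first such grid, and put $g_\eta:=g$ off $B$. Then $|g_\eta-g|\le C\eta^2$, and $g_\eta=g$ for $|u|\le\tau/2$. So $g_\eta$ is strict and close to $g$. Moreover there are $c_i,h_i\in L^\infty(B)$ such that
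$$g_\eta(x,u)=c_i(x)u+h_i(x)\quad\text{for }x\in B,\ |u-u_i(x)|\le\eta'.$$
By $(*)$, every $g_\eta$-solution $u\in T_n$ is close in $\mathcal C$ to some $u_i$. Since $\|\Theta(u,p)\|_{\mathcal C}\le C\eta^2$ and $D_u\Theta(u_i,p)$ is invertible, in fact $\|u-u_i\|_{\mathcal C}\le C'\eta^2$. We fix $\eta$ so small that $C'\eta^2<\eta'$.

Let $\mathcal P$ be the set of measurable functions $b$ on $B^c$ with $b_-\ll b\ll b_+$, equipped with the metric of $L^1(e^{-|x|}dx)$. For $b\in\mathcal P$ define a strict function $g^b$ by $g^b:=g_\eta$ on $B$ and $g^b:=bu$ off $B$. By $(*)$, if $b$ is close to $\alpha$, then every $g^b$-solution in $T_n$ lies within $\eta'$ of some $u_i$ on $B$. It therefore solves
\begin{equation}\label{lin}
(A-c_i1_B-b1_{B^c})u=h_i1_B .
\end{equation}
Let $\mathcal P_i$ be the set of those $b\in\mathcal P$ for which some $g^b$-solution in $T_n$ solves \eqref{lin}. It is closed by $(*)$. If all $\mathcal P_i$ have empty interior, then there are $b\notin\mathcal P_1\cup\dots\cup\mathcal P_k$ arbitrarily close to $\alpha$. For these $b$ we have $g^b\in\mathcal O_n$, as required.

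\emph{Step 3. Each $\mathcal P_i$ has empty interior.} Suppose that $b$ is an interior point. We may assume that $b=\alpha$ outside a bounded set, so that the operator $L$ in \eqref{lin} is Fredholm. We may also assume that $L$ is invertible. To achieve this, add to $b$ a small multiple of the indicator of a ball in $B^c$; by (U), this perturbation is definite on $\Ker L$. Then $u_*:=L^{-1}(h_i1_B)$ is a nonzero $g^b$-solution. By (U) and (R), there is a closed ball $G\subset\R^N\setminus\overline B$ on which $u_*$ has no zeros.

We claim that for each large $j$ there is $e_j$, supported in $\{|x|>j\}$, with $b+e_j\in\mathcal P$ and $\Ker(L-e_j)\ne\{0\}$. Since $0\in\sigma_{ess}(A-\beta)$, there is $\zeta\in H^2$ with compact support $\Omega\subset\{|x|>j\}$ such that $|\zeta|_2=1$ and $|(A-\beta)\zeta|_2<\ve$ (see \cite[Ch.~10]{HS}). Put $L':=L-(\beta-\alpha)1_\Omega$. If $L'$ has a kernel, take $e_j:=(\beta-\alpha)1_\Omega$. Otherwise $L'$ is invertible, and the compact self-adjoint operator $1_\Omega(L')^{-1}1_\Omega$ maps $(A-\beta)\zeta$ to $\zeta$. So it has an eigenvalue $1/t$ with $|t|<\ve$. Then $L'-t1_\Omega$ has a kernel, and we take $e_j:=(\beta-\alpha+t)1_\Omega$.

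Choose $\varphi_j\in\Ker(L-e_j)\setminus\{0\}$ with $\int_Bh_i\varphi_j\,dx\ge0$, and put $p_j:=j^{-1}1_G\operatorname{sgn}(u_*\varphi_j)$. Then $b+e_j+p_j\to b$ in $\mathcal P$. So for large $j$ there are $v_j\in T_n$ with
$$(L-e_j-p_j)v_j=h_i1_B .$$
By (R) and the invertibility of $L$, $v_j\to u_*$ locally uniformly. Thus $v_j$ has the sign of $u_*$ on $G$ for large $j$. Testing the last equation with $\varphi_j$ gives
$$0=\int_Bh_i\varphi_j\,dx+\frac1j\int_G|v_j\varphi_j|\,dx.$$
The right-hand side is positive by (U), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that both conditions hold and let $f\in\mathcal N$. For small $\eta>0$, conditions $(S)$ and $(G)$ hold with $m=0$ and with $a_\eta,a_{1-\eta}$ in place of $a_-,a_+$. So Theorem \ref{T1} gives a nonzero solution. If the first condition fails, apply Proposition \ref{nec2} with $\beta=a_s$. If it holds and the second one fails, apply Proposition \ref{nec1}.
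\end{proof}

\end{document}
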